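# The analytical index without the strict Fredholm hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov proved that his analytical index of a self-adjoint Fredholm family agrees with the Atiyah–Singer index if the family is *strictly* Fredholm. We remove this hypothesis and show that the index is a complete invariant of Fredholm homotopy. In his spectral section theorem the hypothesis can be removed over C-spaces, but not over the Hilbert cube. We also extend his trivialization theorem to arbitrary self-adjoint operators, which answers a question of Prokhorova.

## 1. Setting and results

### Definitions

We follow [I]. Let $H$ be a separable infinite-dimensional complex Hilbert space. All base spaces are paracompact Hausdorff. Hilbert bundles are locally trivial, with fibre $H$ and strongly continuous transition functions. The unitary group of $H$ is contractible both in norm [Ku] and in the strong topology [DD]. By the latter fact, Hilbert bundles are trivial.

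Let $A=(A_x)_{x\in X}$ be a family of self-adjoint operators, possibly unbounded, in the fibres of a Hilbert bundle. A pair $(U,\varepsilon)$, with $U$ open and $\varepsilon>0$, is *adapted* if, for $x\in U$:

- $\pm\varepsilon\notin\sigma(A_x)$;
- $V_x=\operatorname{ran}1_{[-\varepsilon,\varepsilon]}(A_x)$ is finite-dimensional;
- $V_x$ and $A_x|V_x$ depend continuously on $x$.

The family is *Fredholm* if such sets $U$ cover $X$. No other continuity is required. It is *strictly Fredholm* if, in addition, the projections $1_{[\varepsilon,\infty)}(A_x)$ are norm continuous in suitable local trivializations. A *Fredholm homotopy* is a Fredholm family over $X\times[0,1]$.

As in [I], when discussing Fredholm families we assume that $X$ is compactly generated and that the positive and negative spectral subspaces of each operator are infinite-dimensional. Let $\hat{\mathcal F}$ be the space of bounded self-adjoint Fredholm operators of this kind, with the norm topology.

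We call $A$ *strongly continuous* if its resolvent is. We call $A$ a *discrete-spectrum family* if $A-\lambda$ is Fredholm for every $\lambda\in\mathbb R$. Equivalently, $(A_x+i)^{-1}$ is compact and norm continuous [P2, Theorem 2]. A *spectral section* of such a family is a strongly continuous family of projections $P_x$ such that, for some continuous $R>0$,
$$1_{[R(x),\infty)}(A_x)\le P_x\le 1_{[-R(x),\infty)}(A_x).$$
For strictly Fredholm families this is the notion used in [I]; see §5.

A trivialization is *fully adapted* to $A$ if it makes $A_x(1+A_x^2)^{-1/2}$ norm continuous. For bounded operators this means that it makes $A_x$ norm continuous.

Ivanov assigns two invariants to every Fredholm family [I, §§2, 3, 8]:
$$\operatorname{ind}A\in[X,|\hat{\mathcal S}|],\qquad \operatorname{ind}_{AS}A\in[X,\Omega|\mathcal S|].$$
The second is the index of the Atiyah–Singer family $\cos t+iA_x\sin t$, $0\le t\le\pi$. We identify the two targets by his canonical homotopy equivalence [I, Theorem 8.3].

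Both constructions are invariant under bundle isomorphisms and commute with restriction to closed subspaces. Applying them over $X\times[0,1]$ shows that both are invariant under Fredholm homotopy. On norm continuous maps $X\to\hat{\mathcal F}$, the invariant $\operatorname{ind}$ is induced by a homotopy equivalence $\hat{\mathcal F}\to|\hat{\mathcal S}|$. Thus both indices lie in $K^1(X)=[X,\hat{\mathcal F}]$.

### Best previous results

1. **Comparison.** If $A$ is strictly Fredholm, then $\operatorname{ind}A=\operatorname{ind}_{AS}A$ [I, Theorem 8.5]. Norm-resolvent continuous families over compact spaces are classified up to homotopy by $K^1$ (Joachim [J]).

2. **Spectral sections.** A strictly Fredholm discrete-spectrum family has a spectral section if and only if $\operatorname{ind}A=0$ [I, Corollary 6.2]. This extends Melrose–Piazza [MP]; see also [P1]. Prokhorova [P3] showed that discrete-spectrum families are automatically strictly Fredholm over spaces of locally finite covering dimension. She also gave a compact space over which this fails.

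3. **Trivializations.** For a strictly Fredholm family, one global trivialization makes all the local projections $1_{[\varepsilon,\infty)}(A_x)$ norm continuous [I, Theorem 4.6]. Prokhorova showed that local fully adapted trivializations yield a global one if the operators are essentially unitary or have compact resolvents. She left open whether this holds "for arbitrary bounded self-adjoint operators, even if they are Fredholm" [P3, Introduction].

Our proofs use Ivanov's Theorem 8.5 and Corollary 6.2 as just stated.

### New results

**Theorem A.** *Let $A$ be any Fredholm family over $X$.*

1. *$A$ is Fredholm homotopic to a norm continuous map $X\to\hat{\mathcal F}$. The homotopy can be taken strongly continuous if $A$ is.*
2. *$\operatorname{ind}A=\operatorname{ind}_{AS}A$.*
3. *The index is a bijection from Fredholm homotopy classes of Fredholm families onto $K^1(X)$.*

A space is a *C-space* if, for every sequence of open covers $\mathcal U_n$, there are families $\mathcal V_n$ of pairwise disjoint open sets such that $\mathcal V_n$ refines $\mathcal U_n$ and $\bigcup_n\mathcal V_n$ is a cover. Finite-dimensional paracompact spaces and countable-dimensional metrizable spaces are C-spaces [AG]. An example that is not locally finite-dimensional is the one-point compactification of $\bigsqcup_n[0,1]^n$.

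A compact space is *strongly infinite-dimensional* if it has a map to $[-1,1]^{\mathbb N}$ whose projection to each $[-1,1]^n$ is essential. Here *essential* means that the restriction to the preimage of the boundary does not extend to a nowhere zero map into $\mathbb R^n$.

**Theorem B.**

1. *Suppose every point of $X$ has a closed neighbourhood that is a C-space. Then every strongly continuous Fredholm family over $X$ is strictly Fredholm. A discrete-spectrum family over $X$ has a spectral section if and only if its index vanishes.*
2. *Let $X$ be arbitrary. Fix an invertible self-adjoint operator $D$ with compact resolvent, unbounded above and below. A discrete-spectrum family $A$ has index zero if and only if $A\oplus D$ has a spectral section.*
3. *Over the Hilbert cube there is a discrete-spectrum family with index zero and no spectral section.*
4. *Over every strongly infinite-dimensional compact space there is a discrete-spectrum family that is not strictly Fredholm.*

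The obstruction in (3) is global, since spectral sections in the above sense always exist locally. We do not determine what happens over compact spaces covered by neither (1) nor (4).

**Theorem C.** *Let $A$ be any family of self-adjoint operators in a Hilbert bundle over a paracompact space; no Fredholm condition is imposed. If fully adapted trivializations exist locally, then one exists globally. It is unique up to homotopy through fully adapted trivializations.*

*Self-adjointness cannot be dropped. Over $S^2$ there is a family of bounded invertible operators that is constant in suitable local trivializations, but is not norm continuous in any global one.*

We prove Theorem C in §3, Theorem A in §4 and Theorem B in §5. We repeatedly use the following standard fact.

**(F)** If $T_x$ is uniformly bounded and strongly continuous, and $k_x$ is compact and norm continuous, then $T_xk_x$ is norm continuous.

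## 2. Fields of subspaces

A *field* over $X$ is a family of closed subspaces $E_x\subset H$ of the form $E_x=\overline{\operatorname{span}}\{s_n(x)\}$, for a sequence of continuous maps $s_n:X\to H$. We always list each $s_n$ infinitely often.

A *section* is a continuous map $s:X\to H$ with $s(x)\in E_x$. A *basis* is an infinite sequence of sections that is an orthonormal basis of every fibre. Equivalently, it is a strongly continuous family of isometries $W_x:\ell^2\to H$ with range $E_x$.

**Lemma 1.** *If $W$ is a basis, then $(x,v)\mapsto W_x^*v$ is continuous on $\{(x,v):v\in E_x\}$. If $k_x$ is compact and norm continuous, and $k_x,k_x^*$ have ranges in $E_x$, then $W^*kW$ is norm continuous.*

*Proof.* Let $v=W_x\xi$. For all $x'$ and $v'$,
$$\|W_{x'}^*v'-\xi\|\le\|v'-W_{x'}\xi\|.$$
This proves the first claim. It also shows that $W_{x'}^*\to W_x^*$ uniformly on compact subsets of $E_x$ as $x'\to x$. So $W^*k^*$ is norm continuous, and hence so is $kW$. The same argument applied to $kW$ gives the second claim. ∎

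Consequently, a field that has bases locally is a Hilbert bundle.

The next lemma is the stabilization theorem of [DD], with the proof of Mingo and Phillips [MiP].

**Lemma 2.** *For every field $E$, the field $E\oplus H$ has a basis.*

*Proof.* Let $(e_n)$ be an orthonormal basis of $H$. The vectors $(s_n(x),2^{-n}e_n)$ are linearly independent. Because of the repetitions, their closed span contains every $(s_n(x),0)$, and hence every $(0,e_n)$. Apply the Gram–Schmidt process. ∎

For finite-dimensional $X$, the following lemma is in [DD]. Its first step adapts the selection method of Uspenskij [U]; compare [GV].

**Lemma 3.** *Over a C-space, every field with infinite-dimensional fibres has a basis.*

*Proof. Step 1: for $\eta>0$, every section $s$ is uniformly within $\eta$ of a nowhere zero section.*

We construct locally finite open covers $\mathcal U_1,\mathcal U_2,\dots$, regarded as disjoint indexed families. To each member $U$ we attach a section $s_U$ within $\eta$ of $s$, so that the following holds:

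$(*)$ If $U_1,\dots,U_l$ belong to distinct covers and $x\in\bigcap\overline{U_j}$, then $0\notin\operatorname{conv}\{s_{U_j}(x)\}$.

Suppose the first $n-1$ covers are chosen, and fix $x$. Only finitely many of their members $U$ have $x\in\overline U$. Since $E_x$ is infinite-dimensional, there is a section $s^x$ within $\eta$ of $s$ with $s^x(x)$ outside the span of the corresponding vectors $s_U(x)$.

For such members $U_1,\dots,U_l$ from distinct covers ($l\ge0$), the convex hull of $s^x,s_{U_1},\dots,s_{U_l}$ misses $0$ at $x$. Choose a neighbourhood of $x$ on which these finitely many conditions persist, and which misses the closures of all other earlier members. Let $\mathcal U_n$ be a locally finite open cover whose closures refine these neighbourhoods, and attach the corresponding sections. Then $(*)$ still holds.

Now take families $\mathcal V_n$ as in the definition of a C-space. For $V\in\mathcal V_n$ choose $U(V)\in\mathcal U_n$ containing $V$. Let $(\varphi_V)$ be a locally finite partition of unity subordinate to $\bigcup\mathcal V_n$. A point lies in at most one member of each $\mathcal V_n$. So $\sum\varphi_Vs_{U(V)}$ is nowhere zero by $(*)$.

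*Step 2.* Suppose orthonormal sections $f_1,\dots,f_{n-1}$ are given. Their orthogonal complement in $E$ is a field with infinite-dimensional fibres. Approximate the component of $s_n$ in this field within $1/n$ by a nowhere zero section, and normalize to obtain $f_n$. Then $s_n(x)$ is within $1/n$ of the span of $f_1(x),\dots,f_n(x)$. Because of the repetitions, $(f_n)$ is a basis. ∎

## 3. Proof of Theorem C

The main step is to approximate a strongly continuous unitary intertwiner by norm continuous approximate intertwiners. We use a parametrized form of the absorption method of Voiculescu [V] and Arveson [Ar].

### A selection lemma

Let $H_0$ be an orthogonal sum of countably many separable infinite-dimensional subspaces, called *blocks*. Let $\mathcal M$ be the algebra of bounded operators preserving every block.

**Lemma 4.** *Let $K$ be a Hilbert space. Let $L_z:B(H_0,H)\to B(H_0,K)$, $z\in Z$, be a norm continuous family of bounded linear maps with $L_z(Vs)=L_z(V)s$ for $s\in\mathcal M$. Suppose that for each $z$ some isometry $V$ satisfies $\|L_zV\|\le c$. Then there is a norm continuous family of isometries $V_z$ with $\|L_zV_z\|\le c+1$.*

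*Proof.* Choose a locally finite partition of unity $(\varphi_i)$ and points $z_i$ such that $\|L_z-L_{z_i}\|<1/3$ whenever $\varphi_i(z)>0$. Choose isometries $V_i$ with $\|L_{z_i}V_i\|\le c$.

Let $N$ be the nerve of the cover $\{\varphi_i>0\}$, with the weak topology, and let $\varphi:Z\to N$ be the canonical map. For $p\in N$ put $L_p=\sum p_iL_{z_i}$. Call an isometry $V$ *good at $p$* if $\|L_pV\|<c+2/3$. Then $V_i$ is good on every simplex with vertex $i$. Right multiplication by an isometry in $\mathcal M$ preserves goodness. Since $\|L_z-L_{\varphi(z)}\|<1/3$, it suffices to construct a continuous good family on $N$.

Choose isometries $\rho,a,b\in\mathcal M$ with $a\rho=\rho$ and $a^*b=0$. We shall construct good families $V^{(n)}$ on the $n$-skeleta such that $V^{(n+1)}=V^{(n)}a$ on the $n$-skeleton. The families $V^{(n)}\rho$ then fit together as required.

Start with $V^{(0)}_i=V_i$. Let $\sigma$ be an $(n+1)$-simplex with a vertex $i$, and write $Q_p=V^{(n)}_p$ for $p\in\partial\sigma$. The operators
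$$(Q_pb)^*V_i,\qquad L_p(Q_pb)^*L_p(V_i)\qquad(p\in\partial\sigma)$$
form a norm compact set $\mathcal T$.

For any $\eta>0$ there are isometries $s,s'\in\mathcal M$ with $\|s^*Ts'\|\le\eta$ for all $T\in\mathcal T$. To see this, take a finite $\eta$-net $(T_j)$ of $\mathcal T$ and an orthonormal basis $(e_m)$ of $H_0$ with each vector in a block. Choose $se_1,s'e_1,se_2,s'e_2,\dots$ successively in the appropriate blocks, so that both sequences are orthonormal and $\langle T_js'e_m,se_{m'}\rangle=0$ for all $j,m,m'$. Each choice is subject to only finitely many linear conditions.

For $0\le\theta\le\pi/2$, the good isometries $Q_p(a\cos\theta+bs\sin\theta)$ join $Q_pa$ to $Q_pbs$. Next put
$$Y=Q_pbs\cos\theta+V_is'\sin\theta.$$
Then
$$\|Y^*Y-1\|\le\eta,\qquad \|L_pY\|^2\le\max(\|L_pQ_p\|,\|L_pV_i\|)^2+\eta.$$
Since $\partial\sigma$ is compact, all the isometries $Y(Y^*Y)^{-1/2}$ are good at $p$ if $\eta$ is small.

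We have obtained a homotopy of good families on $\partial\sigma$ from $Q_pa$ to the constant $V_is'$. Place it on a collar of $\partial\sigma$, and use $V_is'$ on the rest of $\sigma$. By compactness, the result is good if the collar is thin enough. This defines $V^{(n+1)}$. ∎

### Approximate intertwiners

For a self-adjoint contraction $B$ on $H$, put $d_B(\lambda)=\operatorname{dist}(\lambda,\sigma_{\rm ess}(B))$. This function is 1-Lipschitz, and $\sup|d_B-d_{B'}|\le\|B-B'\|$. Below we often omit the parameter $z$. All estimates are pointwise in $z$.

**Lemma 5.** *Let $B$ and $C$ be norm continuous families over $Z$ of self-adjoint contractions on $H$ and on $H'\cong H$, respectively. Let $k$ be a norm continuous family of compact operators on $H$, and let $\varepsilon:Z\to(0,1]$ be continuous. There is a norm continuous family of isometries $V:H'\to H$ with*
$$\|kV\|\le4\varepsilon,\qquad \|(BV-VC)\xi\|\le4\|d_B(C)\xi\|+9\varepsilon\|\xi\|\quad(\xi\in H').$$

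*Proof.* Let $\Lambda=\mathbb Q\cap[-1,1]$ and $H_0=\bigoplus_{\lambda\in\Lambda}H'$. Let $C_0$ act by $\lambda$ on the block indexed by $\lambda$. Define
$$L_z(V)=\Bigl(\varepsilon^{-1}kV,\ (BV-VC_0)\,\bigl(d_B(C_0)+\varepsilon\bigr)^{-1}\Bigr):H_0\to H\oplus H.$$
This is norm continuous in $z$ and commutes with right multiplication by $\mathcal M$.

Fix $z$ and an orthonormal basis $(e_n)_{n\ge1}$ with $C_0e_n=\lambda_ne_n$. Choose $\mu_n\in\sigma_{\rm ess}(B)$ nearest to $\lambda_n$. By Weyl's criterion there are orthonormal vectors $v_n$ with $\|(B-\mu_n)v_n\|\le2^{-n}\varepsilon$ and $\|kv_n\|\le2^{-n}\varepsilon$. The isometry $V:e_n\mapsto v_n$ satisfies
$$\|kV\|\le\varepsilon,\qquad\|BV-VC_0-V\operatorname{diag}(\mu_n-\lambda_n)\|\le\varepsilon.$$
Hence $\|L_zV\|\le3$. Lemma 4 gives a norm continuous family of isometries $V^0$ with $\|L_zV^0_z\|\le4$.

Let $(\psi_\lambda^2)_{\lambda\in\Lambda}$, with $\psi_\lambda\ge0$, be a locally finite partition of unity on $Z\times[-1,1]$ subordinate to the sets $\{(z,t):|t-\lambda|<\varepsilon(z)\}$. Put
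$$J_z\xi=(\psi_\lambda(z,C_z)\xi)_\lambda\in H_0.$$
Locally in $z$ only finitely many components are nonzero, so $J$ is a norm continuous family of isometries. The spectral theorem gives
$$\|C_0J-JC\|\le\varepsilon,\qquad\|(d_B(C_0)+\varepsilon)J\xi\|\le\|d_B(C)\xi\|+2\varepsilon\|\xi\|.$$
Take $V=V^0J$ and use $BV-VC=(BV^0-V^0C_0)J+V^0(C_0J-JC)$. ∎

Write $O(\varepsilon)$ for an operator whose norm at $z$ is at most an absolute constant times $\varepsilon(z)$. Fix a compact injective operator $\kappa$ on $H$ with $0\le\kappa\le1$.

**Lemma 6.** *There is an absolute constant $\varepsilon_0>0$ with the following property. Let $A,B$ be norm continuous families over $Z$ of self-adjoint contractions on $H$. Suppose $B=uAu^*$ for a strongly continuous family of unitaries $u$. For every continuous $\varepsilon:Z\to(0,\varepsilon_0]$ there is a norm continuous family of unitaries $w$ with*
$$wA-Bw=O(\varepsilon),\qquad(w-u)\kappa=O(\varepsilon).$$

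*Proof.* Put $d=d_A=d_B$. The family $g=(d-\varepsilon)_+(A)$ is compact and norm continuous, and $d(A)=g+O(\varepsilon)$.

*Step 1: a cut-off.* Quasicentral approximate units [Ar] give, at each point, a compact operator $0\le q\le1$ with
$$\|[q,A]\|<\varepsilon,\qquad\|(1-q)\kappa\|<\varepsilon,\qquad\|(1-q)g\|<\varepsilon.$$
These conditions are open in $z$ and convex in $q$. A partition of unity therefore gives a norm continuous family $q$ satisfying them.

Put $e=\sin(\pi q/2)$ and $f=\cos(\pi q/2)$. Then $e$ is compact, $e^2+f^2=1$, and $[e,A]$ and $[f,A]$ are $O(\varepsilon)$. As functions of $q$, both $1-e$ and $f$ lie between $0$ and $2(1-q)$. Hence
$$(1-e)\kappa,\quad f\kappa,\quad(1-e)d(A),\quad f\,d(A)\quad\text{are }O(\varepsilon).\tag{1}$$

*Step 2: an isometry.* By (F), $ue$ is norm continuous. Apply Lemma 5 to $B$, with $C=A$ and $k=(ue)^*$. Using (1), we obtain isometries $V$ with
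$$(ue)^*V=O(\varepsilon),\qquad(BV-VA)f=O(\varepsilon).$$
Put $T_0=ue+Vf$. Then $T_0^*T_0=1+O(\varepsilon)$ and
$$BT_0-T_0A=u[A,e]+(BV-VA)f+V[A,f]=O(\varepsilon).$$
If $\varepsilon_0$ is small, $T=T_0(T_0^*T_0)^{-1/2}=T_0+O(\varepsilon)$ is a norm continuous family of isometries. Since $T_0-u=u(e-1)+Vf$, we get from (1) that
$$BT-TA,\quad(T-u)\kappa,\quad(T-u)d(A)\quad\text{are }O(\varepsilon).\tag{2}$$
The projection $P=1-TT^*$ therefore satisfies
$$[P,B]=O(\varepsilon),\qquad P\,d(B)=P(u-T)d(A)u^*=O(\varepsilon).\tag{3}$$

*Step 3: absorbing the cokernel.* Apply Lemma 5 to $A$, with $C=B\otimes1$ on $H\otimes\ell^2$ and $k=\kappa$. Call the resulting isometries $W_0$, and put $W=W_0(P\otimes1)$. By (3),
$$W^*W=P\otimes1,\qquad AW-W(B\otimes1)=O(\varepsilon),\qquad W^*\kappa=O(\varepsilon).\tag{4}$$
Let $S$ be the unilateral shift on $\ell^2$, and let $\iota:H\to H\otimes\ell^2$ be the inclusion of the first summand. Define
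$$w=T\bigl(1-WW^*+W(1\otimes S^*)W^*\bigr)+\iota^*W^*.$$
The operator in parentheses vanishes on $W\iota(PH)$ and maps the orthogonal complement of that subspace unitarily onto $H$. The operator $\iota^*W^*$ vanishes on this complement and maps $W\iota(PH)$ unitarily onto $PH$. Since $H=TH\oplus PH$, the family $w$ is unitary. It is norm continuous by construction.

Finally, $1\otimes S^*$ commutes with $B\otimes1$, and $\iota^*(B\otimes1)=B\iota^*$. Both required estimates now follow from (2) and (4). ∎

**Lemma 7.** *Let $A,B,u$ be as in Lemma 6, over a paracompact space $Y$. There is a strongly continuous family of unitaries $w$ over $Y\times[0,1]$ with $w(y,0)=1$ and $w(y,1)=u(y)$, such that $wAw^*$ is norm continuous.*

*Proof.* Apply Lemma 6 over the paracompact space $Y\times[1/2,1)$, with $\varepsilon(y,t)=\varepsilon_0(1-t)$. Put $w(y,1)=u(y)$. Since $\kappa$ has dense range, the second estimate makes $w$ strongly continuous at $t=1$. The first makes $wAw^*$ norm continuous there. By Kuiper's theorem, the norm continuous map $w(\cdot,1/2)$ is homotopic in norm to the constant $1$. Use this homotopy on $Y\times[0,1/2]$. ∎

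### Gluing

Replace $A$ by $A(1+A^2)^{-1/2}$. Lemma 7, applied to the transition function between two fully adapted trivializations, proves the uniqueness statement of Theorem C.

For existence, choose countably many closed sets $K_n$ whose interiors cover $X$, with each $K_n$ inside an open set $U_n$ carrying a fully adapted trivialization $\tau_n$. This is the usual reduction to a countable cover of a paracompact space, in which each $U_n$ is a disjoint union of small open sets.

Suppose $\tau$ is a fully adapted trivialization over an open neighbourhood $O$ of $F=K_1\cup\dots\cup K_{n-1}$. Choose a closed neighbourhood $Y\subset O\cap U_n$ of $F\cap K_n$. Choose a continuous $\chi:X\to[0,1]$, supported in the interior of $Y$ and equal to $1$ on an open neighbourhood $O'$ of $F\cap K_n$.

Apply Lemma 7 over $Y$ to $u=\tau\tau_n^{-1}$. Define $\tau'(x)=w(x,\chi(x))\tau_n(x)$ on $Y$, and $\tau'=\tau_n$ on $U_n\setminus Y$. Then $\tau'$ is fully adapted over $U_n$ and equals $\tau$ on $O'$.

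Choose disjoint open sets $O_1\subset O$ and $O_2\subset U_n$ containing $F\setminus O'$ and $K_n\setminus O'$, respectively. Use $\tau$ on $O'\cup O_1$ and $\tau'$ on $O'\cup O_2$. This gives a fully adapted trivialization near $F\cup K_n$ that is unchanged on $F$. Since the interiors of the $K_n$ cover $X$, induction gives a global fully adapted trivialization.

### A non-self-adjoint counterexample

The group $\Gamma=SL_3(\mathbb Z)$ has property (T) [BHV]. Thus there are generators $g_1,\dots,g_l$ and a constant $M$ such that, in every unitary representation, each vector $v$ is within $M\max_j\|g_jv-v\|$ of an invariant vector. The finite quotients of $\Gamma$ give pairwise inequivalent nontrivial irreducible unitary representations $\pi_n$ on $\mathbb C^{d_n}$, $n\ge1$.

Let $L$ be the Hopf line bundle over $S^2$. The Hilbert bundle $\mathcal H=\bigoplus_n\mathbb C^{d_n}\otimes L^{\otimes n}$ carries the representation $\pi=\bigoplus_n\pi_n\otimes1$. On $\mathcal H^{l+2}$ put
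$$T=\operatorname{diag}(1,\dots,l+2)+iY.$$
Here $Y$ is self-adjoint with zero diagonal. Its only nonzero entries above the diagonal are $Y_{1,j}=1$ for $j\ge2$ and $Y_{2,j+2}=\pi(g_j)$ for $1\le j\le l$. The operator $T$ is invertible because $\operatorname{Re}T\ge1$. It is constant in the trivializations induced by local trivializations of $L$.

Suppose a global trivialization makes $T$ norm continuous. The diagonal matrix units $e_{jj}$ are polynomials in $\operatorname{Re}T$. Also $e_{1j}=e_{11}Ye_{jj}$ for $j\ge2$, and $\pi(g_j)e_{11}=e_{12}Ye_{j+2,1}$. So $\tilde\pi=\pi\oplus1\oplus\dots\oplus1$ becomes a family of representations $\tilde\pi_x$ on $H$ with every $\tilde\pi_x(g_j)$ norm continuous.

Let $\Gamma$ act on the Hilbert–Schmidt operators $\mathbb C^{d_n}\to H$ by $v\mapsto\tilde\pi_x(g)v\pi_n(g)^{-1}$. By Schur's lemma the invariant vectors form a line $\ell_n(x)$, and these lines form a bundle isomorphic to $L^{\otimes n}$. For a unit vector $v\in\ell_n(x)$,
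$$\operatorname{dist}(v,\ell_n(x'))\le M\max_j\|\tilde\pi_x(g_j)-\tilde\pi_{x'}(g_j)\|.$$
Hence the maps $\ell_n$ are equicontinuous.

Choose $x_1,\dots,x_N$ so that, for all $n$ and $x$, the line $\ell_n(x)$ makes an angle less than $\pi/4$ with some $\ell_n(x_j)$. Project $\ell_n(x)$ orthogonally to an $N$-dimensional subspace containing $\ell_n(x_1),\dots,\ell_n(x_N)$. This gives an equicontinuous sequence of maps $S^2\to\mathbb{CP}^{N-1}$ classifying the bundles $L^{\otimes n}$. By the Arzelà–Ascoli theorem two of them are homotopic, which is impossible. Theorem C is proved. ∎

## 4. Proof of Theorem A

Trivialize the Hilbert bundle. The idea is to keep only the part of $A$ near zero, and to replace the rest by a standard operator.

**The part near zero.** Choose a locally finite partition of unity $(\varphi_a)$ subordinate to a cover by adapted pairs $(U_a,\varepsilon_a)$, and put $r=\frac12\sum\varphi_a\varepsilon_a$. At a given point, take the largest $\varepsilon_a$ with $\varphi_a\ne0$ there. This shows that every point lies in an adapted pair $(U,\varepsilon)$ with $r<\varepsilon$ on $U$.

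Continuity of functions of $A_x$ supported in $[-r(x),r(x)]$ is therefore a finite-dimensional matter. In particular, $(r(x)-|A_x|)_+$ is norm continuous and of finite rank. Its ranges
$$E_x=\operatorname{ran}1_{(-r(x),r(x))}(A_x)$$
form a field. Every point also lies in an adapted pair $(U,\delta)$ with $\delta<r$ on $U$: choose a small $\delta$ with $\pm\delta$ outside the spectrum at that point, and shrink $U$.

**The homotopy.** Define fields over $X\times[0,1]$ by
$$F_{x,t}=\begin{cases}H,&t<1,\\E_x,&t=1,\end{cases}\qquad H_t=\begin{cases}0,&t=0,\\H,&t>0,\end{cases}\qquad G_{x,t}=F_{x,t}\oplus H_t\oplus H_t.$$
By Lemma 2, $G$ has a basis over $\{t<1\}$ and over $\{t>0\}$. So $G$ is a Hilbert bundle.

The subspace $G_{x,t}$ reduces $A_x\oplus r(x)\oplus(-r(x))$. Let $\tilde A_{x,t}$ be the restriction of this operator to $G_{x,t}$. If $(U,\delta)$ is adapted to $A$ and $\delta<r$ on $U$, then the spectral subspace of $\tilde A_{x,t}$ for $[-\delta,\delta]$ is
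$$V_x\oplus0\oplus0,\qquad V_x=\operatorname{ran}1_{[-\delta,\delta]}(A_x).$$
By Lemma 1, the pair $(U\times[0,1],\delta)$ is adapted to $\tilde A$. Thus $\tilde A$ is a Fredholm family. Again by Lemma 1, it is strongly continuous if $A$ is. At $t=0$ it equals $A$. At $t=1$ it equals
$$A'=(A|E)\oplus r\oplus(-r)\quad\text{on }E\oplus H\oplus H.$$

**The family $A'$ is locally norm continuous.** Take $(U,\delta)$ as above, so small that the vector bundle $V$ has an orthonormal frame over $U$. Let $E_x^\pm$ be the spectral subspaces of $A_x$ for $\delta<\pm\lambda<r(x)$. They are the ranges of the norm continuous families $(\pm A_x-\delta)_+(r(x)-|A_x|)_+$, so they are fields over $U$. We have
$$E\oplus H\oplus H=V\oplus(E^+\oplus H\oplus0)\oplus(E^-\oplus0\oplus H).$$
By Lemma 2, the last two summands have bases. Together with the frame of $V$, these give a trivialization in which the projections $\Pi^\pm$ onto those two summands are constant.

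Now $A'-r(\Pi^+-\Pi^-)=h_x(A_x)\oplus0\oplus0$, where
$$h_x(\lambda)=\begin{cases}\lambda,&|\lambda|\le\delta,\\ \lambda\mp r(x),&\delta<\pm\lambda<r(x),\\0,&|\lambda|\ge r(x).\end{cases}$$
The only jumps of $h_x$ are at $\pm\delta\notin\sigma(A_x)$. So $h_x(A_x)$ is a norm continuous self-adjoint family of finite rank, with range in $E_x$. By Lemma 1, $A'$ is norm continuous in this trivialization.

**Conclusion.** By Theorem C, some global trivialization of $E\oplus H\oplus H$ turns $A'$ into a norm continuous map $A'':X\to\hat{\mathcal F}$. Since the strong unitary group is contractible, $G$ has a trivialization that agrees with the given one at $t=0$ and with this one at $t=1$. This proves (1).

The family $A''$ is strictly Fredholm. By homotopy invariance and [I, Theorem 8.5],
$$\operatorname{ind}A=\operatorname{ind}A''=\operatorname{ind}_{AS}A''=\operatorname{ind}_{AS}A.$$
This proves (2).

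By (1), the natural map from $[X,\hat{\mathcal F}]$ to the set of Fredholm homotopy classes is onto. Its composition with $\operatorname{ind}$ is a bijection. Hence both maps are bijections, which proves (3). ∎

## 5. Proof of Theorem B

First we compare the two definitions of a spectral section. Let $P$ be a spectral section in our sense. Near any point there is an adapted pair $(U,c)$ with $c>R$ on $U$, and there
$$P=1_{[c,\infty)}(A)+P\,1_{[-c,c]}(A).$$
The last term is norm continuous by (F). So $P$ is norm continuous in any trivialization in which $1_{[c,\infty)}(A)$ is. For strictly Fredholm families this is the continuity required in [I]. The converse is clear.

### Part (1)

Let $A$ be strongly continuous and $(U,\varepsilon)$ adapted. For $f\in C_0(\mathbb R)$, the family $f(A_x)$ is strongly continuous. Take $f\ge0$ positive exactly on $(\varepsilon,\infty)$, or exactly on $(-\infty,\varepsilon)$. It follows that the two corresponding spectral subspaces are fields over $U$. Their fibres are infinite-dimensional.

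Closed subsets of C-spaces are C-spaces, so by Lemma 3 both fields have bases near any given point. Together these bases give a trivialization in which $1_{[\varepsilon,\infty)}(A)$ is constant. Thus $A$ is strictly Fredholm. The assertion about spectral sections follows from [I, Corollary 6.2].

### Part (2)

Stabilization by such an operator $D$ appears, for Hilbert modules over unital algebras, in Wahl [W].

Choose adapted pairs $(U,\varepsilon)$ with $\varepsilon<\|D^{-1}\|^{-1}$. Passing from $A$ to $A\oplus D$ adds a constant infinite-dimensional summand to each of the two fields just considered. By Lemma 2, the discrete-spectrum family $A\oplus D$ is strictly Fredholm.

With $H_t$ as in §4, the restriction of $A\oplus D$ to $H\oplus H_t$ is a Fredholm homotopy from $A$ to $A\oplus D$. So the two families have the same index. Now apply [I, Corollary 6.2].

### Part (3)

The use of line bundles over products of spheres goes back to [DD]. Here we combine two such obstructions with an eigenvalue running from $-\infty$ to $+\infty$.

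Let $\mathbb B$ be the set of positive semidefinite $2\times2$ matrices of trace one. It is a 3-ball, and its boundary $\mathbb{CP}^1$ consists of the rank one projections. Thus $X=\mathbb B^{\mathbb N}\times[-1,1]$ is a Hilbert cube.

On $K=\bigoplus_{j\ge1}\mathbb C^2$ define norm continuous families of positive compact operators
$$b_\pm(y,t)=\bigoplus_{j\ge1}2^{-j}(y_j+1\mp t).$$
Let $E^\pm$ be the closures of their ranges. These are fields with infinite-dimensional fibres. Let $E^0$ be the field equal to $\mathbb C$ for $|t|<1$ and to $0$ for $t=\pm1$.

We have $E^+=K$ for $t<1$ and $E^-=K$ for $t>-1$. By Lemma 2, $E=E^+\oplus E^-\oplus E^0$ is a Hilbert bundle. On it put
$$A_{y,t}=b_+^{-1}\oplus(-b_-^{-1})\oplus\tan(\pi t/2).$$
The resolvent $(A+i)^{-1}$, extended by zero to $K\oplus K\oplus\mathbb C$, is
$$b_+(1+ib_+)^{-1}\oplus\bigl(-b_-(1-ib_-)^{-1}\bigr)\oplus\bigl(\tan(\pi t/2)+i\bigr)^{-1},$$
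where the last entry is $0$ at $t=\pm1$. This is compact and norm continuous. By Lemma 1, $A$ is a discrete-spectrum family. Its index vanishes because $X$ is contractible.

Suppose $P$ is a spectral section. Since $X$ is compact, we may take $R$ constant. The eigenvalues of $A$ in the $j$-th blocks have absolute value at least $2^j/3$. Choose $m\ge1$ with $2^{m+1}/3>R$.

For $|t|<1$ we have $E=K\oplus K\oplus\mathbb C$. There $P$ is the identity on the blocks $j>m$ of the first $K$, and zero on the blocks $j>m$ of the second. So $P$ restricts to a continuous family of projections $p$ on the remaining space $\mathbb C^{4m+1}$. The bundles $\operatorname{ran}p$ and $\ker p$ are trivial, because $\mathbb B^{\mathbb N}\times(-1,1)$ is contractible.

Choose $t_0\in(0,1)$ with $2/(1-t_0)>R$ and $\tan(\pi t_0/2)>R$. Let $(y_1,\dots,y_m)$ range over $(\mathbb{CP}^1)^m$, and fix the other $y_j$. Put $L_j=\ker y_j$. At $t=t_0$, the operator $A$ exceeds $R$ on $E^0$ and on the lines $L_1,\dots,L_m$ in the first $K$. Hence, over $(\mathbb{CP}^1)^m$,
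$$\operatorname{ran}p=L_1\oplus\dots\oplus L_m\oplus\mathbb C\oplus N$$
for some vector bundle $N$. The left side is trivial and $c_1(L_j)^2=0$, so
$$c(N)=\prod_{j=1}^m(1-c_1(L_j)).$$
In particular $c_m(N)\ne0$. Therefore $\operatorname{rank}N\ge m$, and $\operatorname{ran}p$ has rank at least $2m+1$.

The same argument at $t=-t_0$, using the second $K$, shows that $\ker p$ has rank at least $2m+1$. But the two ranks are constant and add up to $4m+1$. This contradiction proves (3).

### Part (4)

Group the coordinates of the cube in fours. We obtain maps $y_j$ from $X$ to the unit ball of $\mathbb C^2$ such that $(y_1,\dots,y_m)$ is essential for every $m$. Following the idea of the ball example in [DD], put
$$b=\bigoplus_j2^{-j}(1-y_jy_j^*),\qquad F=\overline{\operatorname{ran}\,b}.$$
As in part (3), $A=b^{-1}\oplus(-\kappa^{-1})$ is a discrete-spectrum family in the Hilbert bundle $F\oplus H$. Its spectrum misses $(-1,1)$, and its positive spectral subspace is $F$.

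Suppose $A$ is strictly Fredholm. Over an adapted pair, the projection onto $F$ differs from $1_{[\varepsilon,\infty)}(A)$ by a norm continuous finite rank family. So it is norm continuous in suitable local trivializations. Then $F$ is locally trivial, hence trivial, and has a nowhere zero section $s=(s_j)$. By compactness, $s'=(s_1,\dots,s_m)$ is nowhere zero for some $m$.

Wherever $y'=(y_1,\dots,y_m)$ lies on the boundary of the product of balls, some $\|y_j\|=1$, and then $s_j\perp y_j$. So the segment from $y'$ to $s'$ misses $0$ at all such points. By the homotopy extension theorem, the restriction of $y'$ to this set extends to a nowhere zero map on $X$. This contradicts essentiality, and Theorem B is proved. ∎
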